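\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\rew}{\mathrm{rew}}
\newcommand{\ExpTime}{\textsc{ExpTime}}

\title{Rewriting Every Tree-Like Chase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guarded tuple-generating dependencies (TGDs) can be rewritten into Datalog because their chase, although infinite, is shaped like a tree. Many TGDs without guards also have a chase of finite treewidth. Query answering for them has long been known to be decidable, but the argument gives no complexity bound, no rewriting, and no way to confirm its hypothesis. We supply all three for the Skolem chase. We show that the chase has finite treewidth on every base instance if and only if it has finite treewidth on one instance with two constants, and that the treewidth is then polynomial in the size of the data. In particular, the property is semidecidable. We then show that every such set of TGDs can be effectively rewritten into weakly guarded TGDs, and into Datalog if all but finitely many bags have a size independent of the data. Consequently, TGDs with a tree-like chase express the same queries as weakly guarded TGDs, namely the \ExpTime{} queries that are preserved under homomorphisms.
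\end{abstract}

\section{Introduction}

Tuple-generating dependencies (TGDs) describe how incomplete data can be completed. They are the common core of referential constraints, schema mappings, and Horn description logics. The central problem is to find the facts, or the query answers, that follow from a base instance $I$ and a set of TGDs $\Sigma$. The \emph{chase} addresses it by adding the missing facts and inventing values where necessary. This process can run forever, and the problem is undecidable in general.

Guarded TGDs are the best-known remedy, since their chase can be arranged into a tree of small sets of facts. Benedikt, Buron, Germano, Kappelmann, and Motik~\cite{BBGKM} turn this tree into algorithms. They replace each excursion into a subtree by a Datalog rule, called a \emph{shortcut}, and so obtain a Datalog program that entails the same base facts as $\Sigma$. They name wider classes of TGDs as a next goal. We pursue this goal by dropping all assumptions on the syntax of $\Sigma$. We assume only that its chase has finite treewidth on each base instance, and we call such $\Sigma$ \emph{tree-like}.

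\begin{example}\label{ex:run}
Suppose that the data consists of $\kw{Item}$ facts, and consider these TGDs.
\begin{align}
\kw{Item}(x)\wedge\kw{Item}(x') &\to \kw{Sync}(x,x') \label{r1}\\
\kw{Sync}(x,x)\wedge\kw{Item}(z) &\to \exists y\ \kw{Next}(x,z,y) \label{r2}\\
\kw{Sync}(x,x')\wedge\kw{Next}(x,z,y)\wedge\kw{Next}(x',z,y') &\to \kw{Sync}(y,y') \label{r3}
\end{align}
On $n$ items, the chase has a term $(a,u)$ for each item $a$ and each word $u$ over the items. Rule \eqref{r3} links all terms with the same word. The chase is infinite, it contains cliques of $n$ invented values, and \eqref{r3} joins invented values that no atom guards. Nevertheless, its treewidth is less than $3n$: for each word $uz$, take a bag containing the items and the terms with word $u$ or $uz$.
\end{example}

Finite treewidth is the standard explanation of decidability for the guarded family~\cite{CGK,BLMS}. One searches in parallel for a proof of entailment and for a countermodel of treewidth $1,2,3,\dots$. This search comes with no time bound, because nothing limits how fast the required treewidth grows with $I$. The complexity bounds we know for infinite tree-like chases all assume more, such as guards or a decomposition that can be built greedily~\cite{BMRT}. Four questions thus arise. We answer them for the Skolem chase of constant-free TGDs.

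\paragraph{How can one tell that the chase is tree-like?}
The definition quantifies over all base instances. We show that \emph{a single instance suffices: the one containing all facts over two constants}. One constant is not enough. It follows that an algorithm can confirm every tree-like set of TGDs.

\paragraph{How wide can a tree-like chase be?}
We establish a gap. Either the treewidth is infinite on two constants, or it is \emph{bounded by a polynomial in the number of constants}. Query answering for tree-like TGDs therefore has \ExpTime{} data complexity, and this bound is tight.

\paragraph{When does the shape of the chase yield a Datalog rewriting?}
The chase trees of~\cite{BBGKM} have one large root, and their other vertices are small. We show that this shape alone suffices. If all but finitely many bags have a size independent of the data, then a Datalog rewriting exists and can be computed, whatever the TGDs look like.

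\paragraph{Is there more to tree-likeness than guardedness?}
As far as expressible queries are concerned, there is not. \emph{Every tree-like set of TGDs can be effectively rewritten into weakly guarded TGDs.} This is a converse to the classical result that weakly guarded TGDs are tree-like~\cite{CGK}.

\paragraph{Summary of contributions.}
Our main result is Theorem~\ref{thm:main}, which reduces tree-likeness to one instance and bounds the treewidth polynomially. Its proof shows that the decompositions for all base instances can be derived from one ordering of term shapes. Theorems~\ref{thm:datalog} and~\ref{thm:wg} use these decompositions to compute rewritings and to determine the complexity and expressive power of tree-like TGDs. Complete proofs are in the appendix.

\section{Related Work}\label{sec:related}

Datalog rewritings are known for guarded TGDs~\cite{Mar11,BBGKM} and for frontier-guarded and nearly frontier-guarded TGDs~\cite{GRS}. Weakly guarded TGDs have \ExpTime-complete data complexity~\cite{CGK}, so they do not always have one. Greedy bounded-treewidth sets~\cite{BMRT} and glut-guarded rules~\cite{KR} go further, but they still prescribe how rule applications attach to earlier ones. We prescribe nothing of this kind.

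The closest precedent for Theorem~\ref{thm:main} is due to Marnette~\cite{Mar09}. He showed that the Skolem chase terminates on all instances if it terminates on one \emph{critical instance}, and that it then has polynomial size. Termination is a special case of tree-likeness, since one can add rules that link all terms. His argument bounds the depth of terms, so it does not apply to an infinite chase. We are not aware of an earlier critical instance, semidecision procedure, or complexity bound for finite treewidth of the Skolem chase. Membership in bounded-treewidth classes is known to be undecidable~\cite{BLMS}, and decidable query answering does not make it decidable~\cite{LM}. Bounded treewidth also does not imply finite controllability~\cite{OT}.

The chase variant matters. Every decidable query preserved under homomorphisms is expressed by TGDs whose \emph{restricted} chase always terminates~\cite{BCKRT}. Hence no complexity bound holds if tree-likeness is defined using the restricted chase or arbitrary universal models.

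We borrow several tools. The regularity of definable structures of finite treewidth goes back to Rabin and Courcelle~\cite{Rab,Cou}, and our cones resemble those of Muller and Schupp~\cite{MS}. One counting step is the usual bound on weak coloring numbers~\cite{KY}. Shortcuts come from~\cite{BBGKM}, and splitting rule bodies along a decomposition is standard~\cite{CGK,GRS}. Weakly guarded TGDs with order or negation are known to capture \ExpTime~\cite{GRS}. We remove these features by guessing equalities, following~\cite{RT,BCKRT}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{TGDs.}
We fix a \emph{data schema}, which is a finite set of \emph{data relations}, at least one of positive arity. A \emph{base fact} contains only constants, and a \emph{base instance} is a finite set of base facts over the data relations. The data schema may consist of all relations in use. A \emph{TGD} is a constant-free sentence $\forall\vec x\,[\beta\to\exists\vec y\,\eta]$, where the body $\beta$ and the head $\eta$ are conjunctions of atoms and each variable of $\vec x$ occurs in $\beta$. It is a \emph{Datalog rule} if $\vec y$ is empty and $\eta$ is one atom. Throughout, $\Sigma$ is a finite set of TGDs.

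The \emph{affected} positions of $\Sigma$ form the least set that contains each head position of an existential variable, and each head position of a variable whose body occurrences are all in affected positions. The set $\Sigma$ is \emph{weakly guarded} if each body has an atom containing all variables that occur in that body only in affected positions.

\paragraph{The Skolem chase.}
Link two head atoms of a TGD if they share an existential variable, and call the connected components \emph{pieces}. A TGD is equivalent to the set of TGDs that keep one piece each. The \emph{frontier} $\vec z$ of a piece lists the body variables that occur in it. We replace each existential variable $y$ of the piece by $f_y(\vec z)$ for a fresh function symbol $f_y$. The \emph{chase} $\ch(I)$ is the least set of facts that contains $I$ and is closed under the resulting rules. Terms other than constants are \emph{nulls}. For a base fact $F$, we have $I,\Sigma\models F$ if and only if $F\in\ch(I)$.

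Skolemizing with more arguments, such as all body variables as in~\cite{BBGKM}, gives a chase that contains a copy of ours: map each null to the null made by the image of the first rule application that creates it. Finite treewidth of such a variant thus implies finite treewidth of $\ch(I)$.

\paragraph{Treewidth.}
The \emph{graph} of a set of facts has their arguments as vertices, and two distinct vertices are adjacent if they occur in a common fact. For a set $Y$ of vertices, $N(Y)$ is the set of vertices outside $Y$ with a neighbor in $Y$. A \emph{tree decomposition} is a tree with a \emph{bag} of vertices at each node, such that the arguments of each fact lie in one bag and the nodes containing any given vertex form a subtree. The \emph{treewidth} is the least $w$ such that some decomposition has at most $w+1$ vertices in every bag, or $\infty$ if there is no such $w$.

\paragraph{Rewriting.}
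A set $\Sigma'$ is a \emph{rewriting} of $\Sigma$ if $I,\Sigma\models F$ is equivalent to $I,\Sigma'\models F$ for each base instance $I$ and each base fact $F$ over the relations of $\Sigma$. We allow $\Sigma'$ to use fresh relations.

\paragraph{Normal form.}
A \emph{generator} is a TGD $\kw{Pre}_f(\vec x)\to\exists y\ \kw{New}_f(\vec x,y)$, where $\vec x$ lists distinct variables, and $\kw{New}_f$ is not a data relation and occurs in no other head. Its Skolem symbol is $f$. A set of Datalog rules and generators is \emph{normal}. In the chase of a normal set, each null $f(\vec t)$ is adjacent to its \emph{arguments} $\vec t$.

\begin{lemma}\label{lem:normal}
From $\Sigma$ one can compute a normal set $\Sigma'$ and a number $h$ such that the following holds for every base instance. Up to renaming nulls, the chase of $\Sigma$ is the restriction of the chase of $\Sigma'$ to the original relations. Each tree decomposition of the former yields one of the latter, on the same tree, with each bag at most $h$ times larger.
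\end{lemma}

\paragraph{Regular codes.}
A countable structure of treewidth at most $w$ can be described by a \emph{code}. This is an infinite binary tree in which each node is labeled by a subset of $w+1$ fixed names, the subset of those names that it inherits from its parent, and some facts over its names. Occurrences of a name that are linked by inheritance denote the same element, so the tree is a tree decomposition. A code is \emph{regular} if it has finitely many distinct subtrees. In monadic second-order logic (MSO) over structures we allow quantification over sets of facts. Such sentences translate effectively into MSO sentences over codes~\cite{Cou}, so Rabin's decidability and regular tree theorems~\cite{Rab} give the following.

\begin{fact}\label{fact:rabin}
Given an MSO sentence and $w$, one can decide whether the sentence has a countable model of treewidth at most $w$. If it does, one can compute a regular code of such a model. The MSO theory of a regular code is decidable.
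\end{fact}

\section{The Structure of a Tree-Like Chase}\label{sec:structure}

For a nonempty finite set $S$ of constants, let $I_S$ be the base instance containing all facts over $S$ and the data relations. Let $G_S$ be the graph of $\ch(I_S)$. We write $I_n$ and $G_n$ when $S=\{0,\dots,n-1\}$.

\begin{theorem}\label{thm:main}
For each finite set $\Sigma$ of TGDs, the following are equivalent.
\begin{enumerate}
\item $\Sigma$ is tree-like, that is, $\ch(I)$ has finite treewidth for every base instance $I$.
\item $\ch(I_2)$ has finite treewidth.
\item There is a polynomial $p$ such that $\ch(I)$ has treewidth at most $p(n)$ for every base instance $I$ with $n$ constants.
\end{enumerate}
There is an algorithm that halts exactly on the tree-like sets and returns such a polynomial. Tree-likeness is undecidable.
\end{theorem}

\begin{example}
Two constants are needed. In rule \eqref{r3}, replace $z$ in the last body atom by a fresh variable. The graph $G_1$ is then a path together with the constant, so its treewidth is two. In $G_2$, the $2^{j+1}$ terms with a word of length $j$ form a clique.
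\end{example}

In the rest of this section we develop the proof. By Lemma~\ref{lem:normal} we can assume that $\Sigma$ is normal, and we assume that $G_2$ has finite treewidth. Then so does its subgraph $G_1$. All numbers introduced below depend only on $\Sigma$ and can be computed from it.

A map $\rho\colon S\to S'$ extends to terms, and it sends $\ch(I_S)$ into $\ch(I_{S'})$. It thus sends adjacent vertices to adjacent or equal vertices. The \emph{shape} $\pi(t)$ of a term $t$ is obtained by replacing each constant with $0$. Shapes are vertices of $G_1$, and $\pi(\rho(t))=\pi(t)$. The \emph{leaves} of a shape are the positions at which $0$ occurs in it.

We plan to decompose $G_S$ by deleting all terms of one shape at a time, in an order that does not depend on $S$. This works if each remaining component has few neighbors. A shape can have arbitrarily many leaves, so there is no obvious bound on the number of these neighbors.

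The first step uses the fact that $G_1$ and $G_2$ are definable in MSO up to isomorphism. They therefore have regular codes, and these can be adjusted to respect the subterm order. A \emph{layering} is a function $\ell$ that assigns a \emph{level} in $\mathbb N$ to each vertex, such that each level has finitely many vertices and $\ell(s)\le\ell(t)$ whenever $s$ is a subterm of $t$. An \emph{$i$-cone} is a connected component of the subgraph induced by the vertices of level at least $i$. A vertex of a cone is \emph{minimal} if none of its arguments is in the cone. Each vertex of a cone has a subterm, possibly itself, that is minimal in the cone.

\begin{lemma}\label{lem:layer}
Each of $G_1$ and $G_2$ has a layering for which there are a number $k\ge1$ and a function $g\colon\mathbb N\to\mathbb N$ such that every $i$-cone $D$ has these properties.
\begin{enumerate}
\item[(C1)] $|N(D)|\le k$.
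\item[(C2)] All minimal vertices of $D$ have level less than $i+k$.
\item[(C3)] Some connected set $Y(D)\subseteq D$ of at most $k$ vertices contains all minimal vertices of $D$ and a neighbor of each vertex in $N(D)$.
\item[(C4)] For each $j$, at most $g(j)$ vertices of $D$ have level less than $i+j$.
\end{enumerate}
\end{lemma}

We list the shapes by their level in the layering of $G_1$. Ties are broken by term size, and then in some fixed way. We write $\prec$ for the resulting order, and we call its finite initial segments \emph{prefixes}. Each shape comes after its proper subterms.

\begin{lemma}\label{lem:order}
There is $K\ge1$ such that $|N(U)|\le K$ for each prefix $L$ and each component $U$ of $G_1-L$.
\end{lemma}

The next proposition is the heart of the proof. It says that the order we chose for $G_1$ also works for $G_2$, although the layerings of the two graphs were obtained independently.

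\begin{proposition}\label{prop:key}
There is $B\ge1$ such that $|N(R)|\le B$ for each prefix $L$ and each component $R$ of $G_2-\pi^{-1}(L)$.
\end{proposition}

Intuitively, if $R$ has many neighbors, then one of them lies at the bottom of a long chain of nested cones. Each of these cones contains a short path from $N(R)$ to a vertex whose shape is the least in that cone. These least shapes are all different, whereas $N(R)$ has at most $K$ shapes. This contradicts Lemma~\ref{lem:order}, which allows only boundedly many shapes to be reached in this way.

We pass from two constants to any number by coloring the constants at random with $0$ and $1$.

\begin{proposition}\label{prop:leaves}
Let $S$ be a nonempty finite set of constants, let $L$ be a prefix, and let $R$ be a component of $G_S-\pi^{-1}(L)$. The terms in $N(R)$ have at most $K$ shapes. For each shape, there are fewer than $2B$ leaves such that the terms of that shape in $N(R)$ are determined by their constants at these leaves. In particular, $|N(R)|\le K|S|^{2B}$.
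\end{proposition}

The resulting decompositions introduce each null in a bag that already contains its arguments. The rewriting algorithms need this property, so we record it.

\begin{definition}\label{def:schedule}
Let $X\supseteq S$ be a set of vertices of $G_S$ that is closed under subterms and contains only terms of depth at most $d$. List the other vertices in a finite or infinite sequence in which no vertex precedes one of its proper subterms. For a listed vertex $v$, let $D(v)$ be its component in the subgraph induced by $v$ and all later vertices, and let $A(v)=N(D(v))$. This is a \emph{$(d,W)$-schedule} for $S$ if $|A(v)|<W$ for each listed $v$.
\end{definition}

\begin{lemma}\label{lem:schedule}
Let $a\ge1$ bound the arities of the Skolem symbols.
\begin{enumerate}
\item Let $L_0$ be a prefix that contains $0$, and let $d$ bound the depth of its shapes. Suppose that $m\ge1$ bounds $|N(R)|$ for all prefixes $L\supseteq L_0$ and all components $R$ of $G_S-\pi^{-1}(L)$. Then $S$ has a $(d,m+m^a+1)$-schedule with $X=\pi^{-1}(L_0)$.
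\item Each schedule yields a tree decomposition of $\ch(I_S)$ whose root has bag $X$ and whose other nodes are the listed vertices. The bag of $v$ is $A(v)\cup\{v\}$, and it meets the bag of the parent of $v$ exactly in $A(v)$. The arguments of $v$ lie in $A(v)$.
\end{enumerate}
\end{lemma}

Proposition~\ref{prop:leaves} and Lemma~\ref{lem:schedule} together give the polynomial in Theorem~\ref{thm:main}.

\section{Rewriting Algorithms}\label{sec:algorithms}

We first present a family of Datalog programs that is complete whenever a schedule exists. We then use it with a fixed width to rewrite into Datalog, and with a polynomial width to rewrite into weakly guarded TGDs.

\subsection{Shortcuts Without Guards}

Let $\Sigma$ be normal. An unguarded body can match across many bags, so we add rules that assemble matches bag by bag. Consider a Datalog rule $\beta\to H$ of $\Sigma$ with $\beta$ nonempty. For each nonempty $\gamma\subseteq\beta$, let $\kw{Sub}_\gamma$ be an atom with a fresh relation whose arguments are the variables of $\gamma$ that occur in $H$ or in $\beta\setminus\gamma$. We add the rules
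\[
C\to\kw{Sub}_{\{C\}},\qquad
\kw{Sub}_{\gamma_1}\wedge\dots\wedge\kw{Sub}_{\gamma_s}\to\kw{Sub}_\gamma,\qquad
\kw{Sub}_\beta\to H
\]
for each atom $C\in\beta$ and each partition of $\gamma$ into nonempty sets $\gamma_1,\dots,\gamma_s$. Let $\Sigma^+$ be the extension of $\Sigma$ by all these rules.

\begin{definition}\label{def:shortcut}
The \emph{$W$-shortcuts} form the least set of Datalog rules with the following closure property. Let $\Delta$ be a set of atoms over $x_1,\dots,x_{W-1}$ that contains an atom $\kw{Pre}_f(\vec z)$. Let $F$ be an atom without $x_W$ that is derived from $\Delta\cup\{\kw{New}_f(\vec z,x_W)\}$ by the Datalog rules of $\Sigma^+$ and the $W$-shortcuts. Then $\Delta\to F$ is a $W$-shortcut.

The program $\rew_{d,W}(\Sigma)$ consists of the Datalog rules of $\Sigma^+$, the $W$-shortcuts, and the Skolemized generators restricted to creating terms of depth at most $d$.
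\end{definition}

There are finitely many shapes of depth at most $d$. We can thus regard $\rew_{d,W}(\Sigma)$ as a Datalog program, by recording the shapes of the arguments in relation names and representing each term by the constants at its leaves.

\begin{proposition}\label{prop:shortcut}
Let $I$ be a base instance over a set $S$ of constants, and let $F$ be a base fact over the relations of $\Sigma$. If $\rew_{d,W}(\Sigma)$ derives $F$ from $I$, then $I,\Sigma\models F$. The converse holds if $S$ has a $(d,W)$-schedule. For fixed $\Sigma$ and $d$, the program can be computed and evaluated in time exponential in a polynomial of $W+|S|$.
\end{proposition}

\subsection{Rewriting into Datalog}

\begin{definition}
The set $\Sigma$ is \emph{narrow} if there is a number $c$ such that, for each base instance $I$, some tree decomposition of $\ch(I)$ has only finite bags and has only finitely many bags with more than $c$ terms.
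\end{definition}

Guarded, frontier-guarded, and nearly frontier-guarded TGDs are narrow: put the constants in the root, and use one small bag for each rule application that creates nulls. Sets with a terminating Skolem chase are narrow too. The next example is in none of these classes.

\begin{example}
The following TGDs grow an infinite ladder from each item. They are narrow with $c=4$.
\begin{align*}
\kw{Item}(x)&\to\kw{A}(x)\wedge\kw{B}(x)\wedge\kw{Rung}(x,x)\\
\kw{A}(x)&\to\exists y\ \kw{NextA}(x,y)\wedge\kw{A}(y)\\
\kw{B}(x)&\to\exists y\ \kw{NextB}(x,y)\wedge\kw{B}(y)\\
\kw{Rung}(x,x')\wedge\kw{NextA}(x,y)\wedge\kw{NextB}(x',y')&\to\kw{Rung}(y,y')
\end{align*}
\end{example}

\begin{theorem}\label{thm:datalog}
Every narrow set of TGDs has a Datalog rewriting. There is an algorithm that halts exactly on the narrow sets and returns such a rewriting.
\end{theorem}

The definition of narrowness lets the large bags depend arbitrarily on $I$. The proof shows that, after a fixed prefix of shapes has been deleted, each leaf in Proposition~\ref{prop:leaves} carries at most $c$ different constants. Hence one pair $(d,W)$ works for all instances.

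\subsection{Rewriting into Weakly Guarded TGDs}

An $r$-ary \emph{query} $Q$ maps each base instance $I$ to a set $Q(I)$ of $r$-tuples of its constants. It is \emph{preserved under homomorphisms} if $\vec a\in Q(I)$ implies $h(\vec a)\in Q(I')$ for each homomorphism $h\colon I\to I'$. A set $\Sigma$ \emph{expresses} $Q$ if, for some relation $\kw{Ans}$ and all $I$, we have $Q(I)=\{\vec a\mid I,\Sigma\models\kw{Ans}(\vec a)\}$.

\begin{theorem}\label{thm:wg}
For each tree-like $\Sigma$, fact entailment is in \ExpTime{} in data complexity, and a weakly guarded rewriting can be computed from $\Sigma$. Moreover, the following are equivalent for a query $Q$.
\begin{enumerate}
\item Some tree-like set of TGDs expresses $Q$.
\item Some weakly guarded set of TGDs expresses $Q$.
\item $Q$ is preserved under homomorphisms and decidable in \ExpTime.
\end{enumerate}
\end{theorem}

Fact entailment is \ExpTime-hard for some fixed weakly guarded set~\cite{CGK}. So the complexity bound is tight, and ``narrow'' cannot be replaced by ``tree-like'' in Theorem~\ref{thm:datalog}.

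Both theorems extend to certain answers of conjunctive queries $q(\vec x)$, including queries with existential variables. Read the input through fresh copies of the data relations, and collect their constants in a fresh relation $\kw{Dom}$. Then add the rule that derives $\kw{Ans}(\vec x)$ from the atoms of $q$ and the atoms $\kw{Dom}(x_i)$. All new facts contain only constants, so tree-likeness and narrowness are preserved.

\section{Conclusion}

Finite treewidth of the Skolem chase can be confirmed on a single instance, and it implies a polynomial bound on all instances. TGDs with this property can always be rewritten into weakly guarded TGDs, and narrow ones into Datalog. Our algorithms are not meant for direct implementation. Since tree-likeness is undecidable, the time needed to confirm it has no computable bound. It would be useful to find efficient sufficient tests on $\ch(I_2)$, analogous to the acyclicity tests for termination. Another question is whether the results extend to equality-generating dependencies.

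\begin{thebibliography}{99}\small
\bibitem{BLMS} J.-F. Baget, M. Lecl\`ere, M.-L. Mugnier, E. Salvat. On rules with existential variables: Walking the decidability line. \emph{Artif. Intell.} 175, 2011.
\bibitem{BMRT} J.-F. Baget, M.-L. Mugnier, S. Rudolph, M. Thomazo. Walking the complexity lines for generalized guarded existential rules. \emph{IJCAI}, 2011.
\bibitem{BBGKM} M. Benedikt, M. Buron, S. Germano, K. Kappelmann, B. Motik. Rewriting the infinite chase. \emph{PVLDB} 15, 2022.
\bibitem{BCKRT} C. Bourgaux, D. Carral, M. Kr\"otzsch, S. Rudolph, M. Thomazo. Capturing homomorphism-closed decidable queries with existential rules. \emph{KR}, 2021.
\bibitem{CGK} A. Cal\`i, G. Gottlob, M. Kifer. Taming the infinite chase: Query answering under expressive relational constraints. \emph{JAIR} 48, 2013.
\bibitem{CKS} A. Chandra, D. Kozen, L. Stockmeyer. Alternation. \emph{J. ACM} 28, 1981.
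\bibitem{Cou} B. Courcelle. The monadic second-order logic of graphs, II: Infinite graphs of bounded width. \emph{Math. Systems Theory} 21, 1989.
\bibitem{GM} T. Gogacz, J. Marcinkowski. All-instances termination of chase is undecidable. \emph{ICALP}, 2014.
\bibitem{GRS} G. Gottlob, S. Rudolph, M. \v{S}imkus. Expressiveness of guarded existential rule languages. \emph{PODS}, 2014.
\bibitem{KY} H. Kierstead, D. Yang. Orderings on graphs and game coloring number. \emph{Order} 20, 2003.
\bibitem{KR} M. Kr\"otzsch, S. Rudolph. Extending decidable existential rules by joining acyclicity and guardedness. \emph{IJCAI}, 2011.
\bibitem{LM} L. Larroque, Q. Mani\`ere. Will my favorite chases terminate if evaluating conjunctive queries does? One does not simply decide this. arXiv:2605.12349, 2026.
\bibitem{Mar09} B. Marnette. Generalized schema-mappings: From termination to tractability. \emph{PODS}, 2009.
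\bibitem{Mar11} B. Marnette. Resolution and Datalog rewriting under value invention and equality constraints. Technical report.
\bibitem{MS} D. Muller, P. Schupp. The theory of ends, pushdown automata, and second-order logic. \emph{Theor. Comput. Sci.} 37, 1985.
\bibitem{OT} P. Ostropolski-Nalewaja, M. Thomazo. Bounded treewidth rulesets are not finitely controllable. arXiv:2611.27461, 2026.
\bibitem{Rab} M. Rabin. Decidability of second-order theories and automata on infinite trees. \emph{Trans. AMS} 141, 1969; and \emph{Automata on Infinite Objects and Church's Problem}, AMS, 1972.
\bibitem{RT} S. Rudolph, M. Thomazo. Characterization of the expressivity of existential rule queries. \emph{IJCAI}, 2015.
\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:prelim}: Normal Form}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Split the TGDs into pieces. A piece without existential variables is a Datalog rule. Replace each other piece $\beta\to\exists y_1\dots y_m\,\eta$, with frontier $\vec z$, by these rules over fresh relations:
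\begin{align*}
\beta&\to\kw{Pre}_1(\vec z),\\
\kw{Pre}_j(\vec z,y_1,\dots,y_{j-1})&\to\exists y_j\ \kw{New}_j(\vec z,y_1,\dots,y_j) &&(1\le j\le m),\\
\kw{New}_j(\vec z,y_1,\dots,y_j)&\to\kw{Pre}_{j+1}(\vec z,y_1,\dots,y_j) &&(1\le j<m),\\
\kw{New}_m(\vec z,y_1,\dots,y_m)&\to H &&(H\in\eta).
\end{align*}
An \emph{application} is such a piece together with a frontier tuple for which it fires. Its terms are that tuple and the $m$ nulls it creates. Both chases have the same applications up to renaming nulls, and each fact over a fresh relation uses terms of one application. Let $h$ be the largest number of variables in a head of $\Sigma$, or $1$ if that is larger.

Given a decomposition of the original chase, add to each bag all terms of the applications that created its nulls. All new facts are now covered. The nulls of one application are connected, because its head is a piece. Each of its frontier terms is adjacent to one of these nulls. So the nodes that receive the terms of an application form a subtree, which meets the old subtree of each of these terms. The result is therefore a tree decomposition.
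\end{proof}

Lemma~\ref{lem:normal} shows that normalization preserves tree-likeness, narrowness, the three conditions of Theorem~\ref{thm:main}, and entailed base facts, in both directions.

\section{Proofs for Section~\ref{sec:structure}: Structure of the Chase}

\subsection{Definability of the Chase}

\begin{lemma}\label{lem:def}
From a normal $\Sigma$ and a finite set $S$ one can compute an MSO sentence whose only model, up to isomorphism, is $\ch(I_S)$ with each constant marked by its own unary predicate.
\end{lemma}

\begin{proof}
The sentence states the following; markers do not count as facts.
\begin{enumerate}
\item[(i)] The markers denote distinct single elements. The facts of $I_S$ and the Datalog rules of $\Sigma$ hold.
\item[(ii)] For each fact $\kw{Pre}_f(\vec a)$ there is exactly one $b$ with $\kw{New}_f(\vec a,b)$.
\item[(iii)] No constant is the last argument of a $\kw{New}$ fact, and no element is the last argument of two $\kw{New}$ facts, with the same or different relations.
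\item[(iv)] Each element occurs in a fact. No proper subset of the facts contains $I_S$, is closed under the Datalog rules, and contains each fact $\kw{New}_f(\vec a,b)$ whenever it contains $\kw{Pre}_f(\vec a)$.
\end{enumerate}
The chase satisfies (i)--(iv). Given any model, define a homomorphism $h$ from $\ch(I_S)$ by induction on the chase: let $h(f(\vec t))$ be the unique $b$ with $\kw{New}_f(h(\vec t),b)$. By (i), (iii), and induction on terms, $h$ is injective. Its image is therefore a copy of the chase, and by (ii) this copy has the closure properties in (iv). Hence the image is the whole model.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:layer}: Layerings}

Let $G$ be $G_1$ or $G_2$. By Lemma~\ref{lem:def} and Fact~\ref{fact:rabin}, the corresponding chase has a regular code. We use its tree as a decomposition of $G$.

\paragraph{The levels.}
The vertices that have $v$ as a subterm, including $v$ itself, form a connected set. So there is a unique highest node $\mathrm{pos}(v)$ whose bag contains one of them. Let $\ell(v)$ be its depth. If $s$ is a subterm of $t$, then $\mathrm{pos}(s)$ is $\mathrm{pos}(t)$ or an ancestor of it. Each vertex of level $i$ is a subterm of a member of one of the finitely many bags at depth $i$. Thus $\ell$ is a layering.

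\paragraph{Cones are determined by subtrees.}
For a node $x$, let $\mathrm{In}(x)$ contain the vertices that occur only in the subtree at $x$. Let $\mathrm{Ad}(x)$ contain the vertices that $x$ inherits from its parent. Let $\mathrm{Own}(x)$ contain the vertices $v$ with $\mathrm{pos}(v)$ in the subtree at $x$. The labeled subtree at $x$ determines $\mathrm{In}(x)$, $\mathrm{Ad}(x)$, and all facts that contain a vertex of $\mathrm{In}(x)$. Also, $N(\mathrm{In}(x))\subseteq\mathrm{Ad}(x)$.

A vertex is in $\mathrm{Own}(x)$ if and only if all vertices that have it as a subterm are in $\mathrm{In}(x)$. Equivalently, it is in $\mathrm{In}(x)$ and cannot be reached from $\mathrm{Ad}(x)$ by repeatedly passing to an argument in $\mathrm{In}(x)$. Two things follow. First, $\mathrm{In}(x)\setminus\mathrm{Own}(x)$ is finite, since it consists of subterms of members of $\mathrm{Ad}(x)$. Second, the labeled subtree at $x$ determines $\mathrm{Own}(x)$, and likewise $\mathrm{Own}(y)$ for each descendant $y$. It therefore determines the levels in $\mathrm{Own}(x)$ relative to the depth of $x$.

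If $u$ and $v$ are adjacent, then $\mathrm{pos}(u)$ and $\mathrm{pos}(v)$ both lie on the path from the root to a bag containing $u$ and $v$. So the $i$-cones are exactly the components of the sets $\mathrm{Own}(x)$ with $x$ at depth $i$. Such a cone $D$ satisfies
\[
N(D)\subseteq\mathrm{Ad}(x)\cup\bigl(\mathrm{In}(x)\setminus\mathrm{Own}(x)\bigr).
\]
Each minimal vertex of $D$ is a constant or has all its arguments in this finite set. Thus $\mathrm{Own}(x)$ has finitely many components, each with finitely many minimal vertices.

\paragraph{Uniform bounds.}
The code has finitely many distinct subtrees. So there are finitely many cones up to isomorphisms that preserve the neighborhood, the edges incident to the cone, the argument relation, and the levels minus $i$. For one cone, (C1) and (C2) hold for large $k$. So does (C3), since finitely many vertices of a connected graph lie in a finite connected subgraph. The set in (C4) is finite for each $j$. Taking maxima over the finitely many types gives $k$ and $g$.

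\paragraph{Computability.}
Subterms, $\mathrm{pos}$, and cones are definable in MSO on the code. For given values of $k$, $j$, and $g(j)$, so are (C1)--(C4). By Fact~\ref{fact:rabin}, suitable values can be found by search. The term denoted by an element of the code can be computed by searching recursively for its $\kw{New}$ fact or marker. Hence the vertices of each level can be listed. \qed

\subsection{Proof of Lemma~\ref{lem:order}: The Order of Shapes}

Let $k$ and $g$ belong to the layering of $G_1$, and let $i$ be the level of the first shape outside $L$. Shapes in $L$ have level at most $i$, and the others have level at least $i$. So $U$ lies in an $i$-cone $D$, and each neighbor of $U$ is in $N(D)$ or is a vertex of $D$ of level $i$. Take $K=k+g(1)$. \qed

\medskip
We need the following standard consequence~\cite{KY}. Say that a shape $\sigma$ \emph{sees} a shape $\mu$ within $r$ steps if $G_1$ has a walk of length at most $r$ from $\sigma$ to $\mu$ on which no shape precedes $\mu$. A walk may stay at a vertex.

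\begin{lemma}\label{lem:see}
Each shape sees at most $(K+1)^r$ shapes within $r$ steps.
\end{lemma}

\begin{proof}
For a shape $\tau$, let $U(\tau)$ be its component in the subgraph of $G_1$ induced by $\tau$ and all later shapes. Then $|N(U(\tau))|\le K$. Given a walk as above, put $\tau_0=\sigma$, and let $\tau_{s+1}$ be the first shape on the walk that precedes $\tau_s$. Then $\tau_{s+1}\in N(U(\tau_s))$. This sequence ends in $\mu$ after at most $r$ steps. At each step it stops or makes one of at most $K$ choices.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}: Lifting the Order to Two Constants}

In this proof, levels, cones, $k$, and $g$ refer to the layering of $G_2$. Let $J=K(K+1)^k$.

The set $\pi(R)$ is connected and avoids $L$, so it lies in a component $U$ of $G_1-L$. Each vertex of $N(R)$ has a shape in $L$ that is adjacent to $\pi(R)$. Hence
\begin{equation}\label{eq:shapes}
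\pi(N(R))\subseteq N(U),\qquad |N(U)|\le K.
\end{equation}

Let $i$ be the least level of a vertex of $R$, and let $D_0$ be the $i$-cone that contains $R$. Then $N(R)\subseteq N(D_0)\cup D_0$. Suppose that $z\in N(R)\cap D_0$ has level at least $i+jk$, where $j\ge1$. We show that $j\le J$.

For $1\le t\le j$, let $D_t$ be the $(i+tk)$-cone that contains $z$, so $D_1\supseteq\dots\supseteq D_j$. Let $\mu_t$ be the $\prec$-least shape of a vertex of $D_t$.

\emph{Step 1: $\mu_t$ is in $L$ and is the shape of a vertex of $Y(D_t)$.}
We have $\mu_t\preceq\pi(z)\in L$, and $L$ is a prefix. An argument of a vertex has an earlier shape than the vertex itself. So each vertex of $D_t$ with shape $\mu_t$ is minimal in $D_t$, and (C3) applies.

\emph{Step 2: $\mu_t\prec\mu_{t+1}$ for $t<j$.}
Take $v\in D_{t+1}$ with shape $\mu_{t+1}$. It has a subterm $u$ that is minimal in $D_t$. By (C2), $u$ has level less than $i+(t+1)k$, so $u\ne v$. Hence $\mu_t\preceq\pi(u)\prec\pi(v)=\mu_{t+1}$.

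\emph{Step 3: $Y(D_t)$ contains a vertex $y_t\in N(R)$.}
The vertex $z$ has a neighbor in $R$, so $R$ meets $D_t\cup N(D_t)$. The set $R$ is connected and contains a vertex of level $i$, which is outside $D_t$. So $R$ contains a vertex $r_t\in N(D_t)$. By (C3), $Y(D_t)\cup\{r_t\}$ is connected. By Step~1, it contains a vertex with a shape in $L$, and that vertex is not in $R$. Follow a path in $Y(D_t)\cup\{r_t\}$ from $r_t$ to that vertex, and let $y_t$ be the first vertex outside $R$.

\emph{Step 4: counting.}
Within $Y(D_t)$ there is a path of length less than $k$ from $y_t$ to a vertex of shape $\mu_t$. No vertex on it has a shape that precedes $\mu_t$. So $\pi(y_t)$ sees $\mu_t$ within $k$ steps. By \eqref{eq:shapes}, the shapes $\pi(y_t)$ take at most $K$ values. By Step~2, the shapes $\mu_t$ are distinct. Lemma~\ref{lem:see} now gives $j\le J$.

Thus all vertices of $N(R)\cap D_0$ have level less than $i+(J+1)k$. By (C1) and (C4), we can take $B=k+g((J+1)k)$. \qed

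\subsection{Proof of Proposition~\ref{prop:leaves}: Any Number of Constants}

The bound on the number of shapes follows exactly as in \eqref{eq:shapes}. Let $Z\neq\emptyset$ be the set of terms of one shape in $N(R)$.

Consider any $\rho\colon S\to\{0,1\}$. The set $\rho(R)$ is connected and avoids $\pi^{-1}(L)$, so it lies in a component $R'$ of $G_2-\pi^{-1}(L)$. Each term in $\rho(Z)$ has its shape in $L$ and is adjacent to $\rho(R)$. Hence $\rho(Z)\subseteq N(R')$, and $|\rho(Z)|\le B$ by Proposition~\ref{prop:key}.

Choose leaves $p_1,p_2,\dots$ as follows. If two distinct terms $z_j,z_j'\in Z$ agree at $p_1,\dots,p_{j-1}$, let $p_j$ be a leaf at which they differ. Otherwise stop. Suppose that $2B$ leaves are chosen. A uniformly random $\rho$ separates the constants of $z_j$ and $z_j'$ at $p_j$ with probability $1/2$. So some $\rho$ does this for at least $B$ indices $j$. For each such $j$, the partition of $\rho(Z)$ by the constants at $p_1,\dots,p_j$ is strictly finer than its partition by the constants at $p_1,\dots,p_{j-1}$. Thus $|\rho(Z)|\ge B+1$, a contradiction. So the process stops with fewer than $2B$ leaves, and these determine the members of $Z$. \qed

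\subsection{Proof of Lemma~\ref{lem:schedule}: Schedules}

\emph{Claim 1.}
List the vertices outside $X$ in the order of their shapes, breaking ties arbitrarily. Let $v$ have shape $\sigma$, let $L$ contain the shapes before $\sigma$, and let $R$ be the component of $v$ in $G_S-\pi^{-1}(L)$. Then $D(v)\subseteq R$, and each vertex of $A(v)$ is in $N(R)$ or is a vertex of $R$ with shape $\sigma$. The vertices of the second kind all have the same outermost Skolem symbol. Their arguments have shapes in $L$, so these arguments lie in $N(R)$. Hence $|A(v)|\le m+m^a$.

\emph{Claim 2.}
Each vertex of $A(v)$ is in $X$ or is listed before $v$. If $A(v)\subseteq X$, let the root be the parent of $v$. Otherwise let the parent be the last listed vertex $p$ of $A(v)$. In that case $D(v)\subseteq D(p)$, so $A(v)\subseteq A(p)\cup\{p\}$. In both cases the bag of the parent contains $A(v)$ and does not contain $v$. Consequently, starting from any bag that contains a vertex $u$ and moving to parents, we stay in bags containing $u$ until we reach the node $u$, or the root if $u\in X$. The terms of a fact lie in $X$ or in the bag of the last listed one among them. The arguments of $v$ are adjacent to $v$, and each is in $X$ or listed earlier, so they lie in $A(v)$. \qed

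\subsection{Proof of Theorem~\ref{thm:main}}

Clearly (3) implies (1), and (1) implies (2). Assume (2), and normalize $\Sigma$. Fix a prefix $L_0$ that contains $0$. Let $S$ be the set of constants of $I$, or $\{0\}$ if there are none, so that $\ch(I)\subseteq\ch(I_S)$. Apply Lemma~\ref{lem:schedule} with $m=K|S|^{2B}$, as permitted by Proposition~\ref{prop:leaves}. The root bag has at most $|L_0|\cdot|S|^e$ terms, where $e$ bounds the number of leaves of the shapes in $L_0$. Each other bag has at most $m+m^a+1$ terms. This proves (3).

The algorithm tests for $w=1,2,\dots$ whether the sentence of Lemma~\ref{lem:def} for $S=\{0,1\}$ has a model of treewidth at most $w$. It succeeds exactly when (2) holds. It then computes the two layerings, $K$, $B$, $L_0$, and the polynomial.

Finally, it is undecidable whether the Skolem (semi-oblivious) chase terminates on all instances~\cite{GM}. Given TGDs over a schema, take that schema as the data schema. Add rules that put all arguments of all facts into a fresh relation $\kw{T}$, and add $\kw{T}(x)\wedge\kw{T}(y)\to\kw{E}(x,y)$ for a fresh $\kw{E}$. The graph of each chase is now complete, so the new set is tree-like if and only if the original chase always terminates. \qed

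\section{Proofs for Section~\ref{sec:algorithms}: Rewritings}

\subsection{Proof of Proposition~\ref{prop:shortcut}: Correctness of Shortcuts}

\paragraph{Soundness.}
Expand $\ch(I)$ by letting $\kw{Sub}_\gamma$ hold of the tuples that extend to a match of $\gamma$. This gives a model of $\Sigma^+$, because a variable shared by two parts of a partition is an argument of both $\kw{Sub}$ atoms. Every model of $\Sigma^+$ satisfies the shortcuts, by induction on their construction: a match of $\Delta$ extends to $x_W$ using a witness for the generator. So every fact derived by the program is in the expansion.

\paragraph{Completeness.}
Take the decomposition of Lemma~\ref{lem:schedule}. Call a set of facts \emph{closed} if it is closed under the Datalog rules of $\Sigma^+$ and the $W$-shortcuts. These rules introduce no terms, so restricting a closed set to some of its terms leaves it closed.

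We assign to each node $x$ a closed set $\Gamma_x$ of facts over its bag. For the root, take the facts over $X$ that the program derives from $I$. For a listed vertex $v=f(\vec t)$ with parent $p$, let $\Delta_v$ be the restriction of $\Gamma_p$ to $A(v)$. If $\kw{Pre}_f(\vec t)\in\Delta_v$, let $\Gamma_v$ be the closure of $\Delta_v\cup\{\kw{New}_f(\vec t,v)\}$. Otherwise let $\Gamma_v=\Delta_v$.

The restriction of $\Gamma_v$ to $A(v)$ is $\Delta_v$. Indeed, consider the first case, and let $F\in\Gamma_v$ not contain $v$. Rename the fewer than $W$ terms of $A(v)$ injectively to variables among $x_1,\dots,x_{W-1}$, and rename $v$ to $x_W$. Then $\Delta_v\to F$ becomes a shortcut. Since $\Delta_v$ is closed, $F\in\Delta_v$.

So adjacent nodes agree on the facts over their shared terms. Let $M$ be the union of all $\Gamma_x$. The nodes whose bags contain a given set of terms form a subtree, which gives the following property.
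\begin{quote}
($\ast$) A fact of $M$ belongs to $\Gamma_x$ for every node $x$ whose bag contains its terms.
\end{quote}
We show that $\ch(I)\subseteq M$ by induction on the chase. By ($\ast$), it follows that the program derives all base facts of $\ch(I)$.

The facts of $I$ are in the root. Suppose that a generator is applied to $\kw{Pre}_f(\vec t)\in M$, and let $v=f(\vec t)$. If $v\in X$, then $\vec t$ lies in $X$ and $v$ has depth at most $d$, so the program derives $\kw{New}_f(\vec t,v)$. Otherwise $\vec t$ lies in $A(v)$, so $\kw{Pre}_f(\vec t)\in\Delta_v$ by ($\ast$), and $\kw{New}_f(\vec t,v)\in\Gamma_v$.

Now suppose that a Datalog rule $\beta\to H$ is applied with a match $h$ such that $h(\beta)\subseteq M$. The case of empty $\beta$ is immediate. The fact $h(H)$ is in $\ch(I_S)$, so its terms lie in the bag of some node $x_0$. Root the tree at $x_0$. Assign each atom $C\in\beta$ to a node whose bag contains the terms of $h(C)$. Let $\gamma_x$ be the set of atoms assigned to nodes in the subtree at $x$.

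If $x\ne x_0$, then each argument of $h(\kw{Sub}_{\gamma_x})$ occurs in a bag inside this subtree and in a bag outside it. It thus occurs in the bags of both $x$ and its parent. We claim that $h(\kw{Sub}_{\gamma_x})\in\Gamma_x$ whenever $\gamma_x\ne\emptyset$. Only finitely many nodes are concerned, and we argue upwards. Partition $\gamma_x$ into the single atoms assigned to $x$ and the nonempty sets $\gamma_y$ for children $y$ of $x$. By ($\ast$), closure, and the induction hypothesis, $\Gamma_x$ contains the $\kw{Sub}$ facts of all parts. Closure gives the claim. At $x_0$ we obtain $h(\kw{Sub}_\beta)$, and hence $h(H)\in\Gamma_{x_0}$.

\paragraph{Complexity.}
For fixed $\Sigma$ there are polynomially many atoms over $W$ variables, and so exponentially many candidate shortcuts. Each round of the fixpoint computation in Definition~\ref{def:shortcut} takes exponential time, and each round but the last adds a shortcut. The program is evaluated on polynomially many terms, since $d$ is fixed. Each of its rules has $O(W)$ variables, and so has exponentially many matches. \qed

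\subsection{Proof of Theorem~\ref{thm:datalog}: Datalog Rewritings}

Normalize $\Sigma$. Narrow sets are tree-like, so the algorithm first runs the procedure of Theorem~\ref{thm:main}. It then searches for a number $c\ge1$ and a finite set $X_0$ of vertices of $G_{c+1}$ with the following property.
\begin{quote}
($\dagger$) $X_0$ contains the constants, and each component $Q$ of $G_{c+1}-X_0$ satisfies $|N(Q)|\le c$.
\end{quote}
Each candidate can be tested using Lemma~\ref{lem:def} and Fact~\ref{fact:rabin}, since $G_{c+1}$ has finite treewidth.

Suppose that $\Sigma$ is narrow with bound $c$. In the decomposition of $\ch(I_{c+1})$, choose a finite subtree that contains all bags larger than $c$ and covers the constants. Let $X_0$ be the union of its bags. Each component $Q$ of $G_{c+1}-X_0$ lies in one component of the rest of the tree. Then $N(Q)$ lies in the bag at which this component is attached, on the side away from the chosen subtree. That bag has at most $c$ terms, so ($\dagger$) holds and the search succeeds.

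Conversely, suppose that ($\dagger$) holds. Let $L_0$ be a prefix that contains $\pi(X_0)$. Consider any $S$, any prefix $L\supseteq L_0$, and any component $R$ of $G_S-\pi^{-1}(L)$. We claim that the terms of one shape in $N(R)$ have at most $c$ different constants at any one leaf $p$.

Otherwise, take $z_0,\dots,z_c\in N(R)$ of the same shape with distinct constants at $p$. Choose $\rho\colon S\to\{0,\dots,c\}$ that keeps these constants distinct. The set $\rho(R)$ is connected and avoids $X_0$, so it lies in a component $Q$ of $G_{c+1}-X_0$. Each $\rho(z_j)$ is in $Q\cup N(Q)$. The subterms of $\rho(z_j)$ on the way to leaf $p$ form a path that ends in a constant. Since the constants are in $X_0$, this path meets $N(Q)$. The $c+1$ paths are pairwise disjoint: subterms at different distances from the start have different shapes, and subterms at the same distance have different constants at the leaf corresponding to $p$. So $|N(Q)|\ge c+1$, contradicting ($\dagger$).

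The claim and Proposition~\ref{prop:leaves} give $|N(R)|\le m$ for $m=Kc^{2B}$. By Lemma~\ref{lem:schedule}, every $S$ has a $(d,W)$-schedule, where $d$ is the largest depth of a shape in $L_0$ and $W=m+m^a+1$. These numbers do not depend on $S$. The associated decompositions show that $\Sigma$ is narrow, so the algorithm halts only on narrow sets. It returns $\rew_{d,W}(\Sigma)$, which is a rewriting by Proposition~\ref{prop:shortcut}. \qed

\subsection{Proof of Theorem~\ref{thm:wg}: Weakly Guarded Rewritings}

The following lemma adapts the simulation of alternating machines from~\cite{CGK,GRS} and the guessing of equalities from~\cite{RT,BCKRT}.

\begin{lemma}\label{lem:capture}
Let $Q$ be an $r$-ary query that is preserved under homomorphisms. From a machine that decides $Q$ within a given exponential time bound, one can compute a weakly guarded set that expresses $Q$ and has no data relation in a head.
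\end{lemma}

\begin{proof}
There are finitely many base instances without constants, and we handle them by propositional rules. These rules are sound on all instances because $Q$ is preserved under homomorphisms.

We call nulls \emph{states}. A fact $P(v,\vec c)$ means that state $v$ \emph{stores} $P(\vec c)$. With $\varphi$ ranging over conjunctions of atoms that have $v$ as their first argument and nowhere else, we use rules of four forms:
\begin{align*}
\varphi(v,\vec x)&\to P(v,\vec x'), &
\kw{Move}_j(v,v',\vec z)\wedge\varphi(v,\vec x)&\to P(v',\vec x'),\\
\varphi(v,\vec z)&\to\exists v'\ \kw{Move}_j(v,v',\vec z), &
\kw{Move}_j(v,v',\vec z)\wedge\kw{Acc}(v')&\to\kw{Done}_j(v,\vec z).
\end{align*}
Only the state variables $v$ and $v'$ occur in affected positions, so these rules are weakly guarded. We never copy $\kw{Acc}$ or $\kw{Done}$ to a child, and we use $\kw{Done}$ only to derive $\kw{Acc}$. The rules thus describe an alternating procedure. A state can run Datalog rules on what it stores, create children whose contents are defined by positive queries, and accept if one child, or two specified children, accept. Stored nullary facts record the current phase.

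Datalog rules collect the constants of $I$ in $\kw{Dom}$. The rule $\bigwedge_i\kw{Dom}(x_i)\to\exists v\ \kw{Start}(v,\vec x)$ creates an initial state for each tuple $\vec a$. Rules guarded by $\kw{Start}$ make it store $I$, the $\kw{Dom}$ facts, and marks $\kw{M}_i(a_i)$. We add $\kw{Start}(v,\vec x)\wedge\kw{Acc}(v)\to\kw{Ans}(\vec x)$. The procedure has three phases.

\emph{Phase 1: guessing equalities.}
Each state closes a stored relation $\kw{Eq}$ under reflexivity, symmetry, and transitivity. It also closes the stored data facts and marks under replacing a constant by an $\kw{Eq}$-related one. It accepts if it stores both $\kw{Eq}(a,b)$ and $\kw{Neq}(a,b)$ for some $a,b$. For each pair $(a,b)$ it has two children, which add $\kw{Eq}(a,b)$ and $\kw{Neq}(a,b)$ respectively, and it accepts if both do. It can also choose a constant, start a list with it, and enter Phase~2.

\emph{Phase 2: building a list.}
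A list is stored using $\kw{First}$, $\kw{Succ}$, and $\kw{Last}$. A state can append $b$ if it stores $\kw{Neq}(b,a)$ for all members $a$ of the list. It checks this by Datalog recursion along the list. The child receives the stored instance, the marks, $\kw{Neq}$, and the extended list with its new last element. A state can also enter Phase~3.

\emph{Phase 3: running the machine.}
If the list has $n$ distinct members, the $e$-tuples of members address a tape of $n^e$ cells. Their lexicographic order and successor relation are definable in Datalog. We choose $e$ at least as large as all arities. A state stores one configuration of an alternating machine. A move rewrites the scanned cell, moves the head, and copies all smaller and all larger cells.

The machine first guesses one bit for each data relation or mark $P$ and each cell. It may write $1$ only if the state stores $P(\vec c)$, where $\vec c$ is the initial part of the cell's address. The bits describe a marked instance $J$ contained in the stored one. The machine accepts if $Q(J)$ contains a tuple whose $i$th entry is marked $\kw{M}_i$ for all $i$. Alternating polynomial space equals \ExpTime~\cite{CKS}. So, for suitable $e$ and a sufficiently large tape alphabet, $n^e$ cells suffice for all $n\ge1$.

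Suppose that $\vec a\in Q(I)$. We show that every Phase~1 state for $\vec a$ accepts, by induction on the number of pairs in neither $\kw{Eq}$ nor $\kw{Neq}$. If there is such a pair, split on it. If there is none and the state has no clash, list one representative of each $\kw{Eq}$ class. The stored facts on the representatives contain a homomorphic image of the marked instance $I$. The machine guesses this image and accepts.

Conversely, call a Phase~1 state \emph{truthful} if $\kw{Eq}$ relates only equal constants and $\kw{Neq}$ only distinct ones. The initial state is truthful. A truthful state has no clash, and one child of each of its splits is truthful. So if the initial state accepts, induction on the derivation gives a truthful state that accepts through Phases~2 and~3. Its list has distinct members, so the simulation is faithful. The guessed $J$ is contained in $I$, and only $\vec a$ can be marked. Hence $\vec a\in Q(J)\subseteq Q(I)$.
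\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wg}]
Let $\Sigma$ be tree-like, and normalize it. By Proposition~\ref{prop:leaves} and Lemma~\ref{lem:schedule}, we can compute a number $d$ and a polynomial $W$ such that each $S$ has a $(d,W(|S|))$-schedule. Proposition~\ref{prop:shortcut} then decides fact entailment in exponential time, with a computable time bound.

For each relation $P$ of $\Sigma$, let $Q_P(I)=\{\vec a\mid I,\Sigma\models P(\vec a)\}$. This query is preserved under homomorphisms. Apply Lemma~\ref{lem:capture} to all these queries, using disjoint fresh relations, and add the rules $\kw{Ans}_P(\vec x)\to P(\vec x)$. These rules add no affected positions, so the union is weakly guarded. It derives all base facts entailed by $\Sigma$. It derives no others: only entailed data facts are fed back into the input, and adding entailed facts to $I$ does not change any $Q_P(I)$. So the union is a rewriting of $\Sigma$.

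We have also shown that (1) implies (3). By Lemma~\ref{lem:capture}, (3) implies (2). Finally, (2) implies (1), since weakly guarded TGDs are tree-like~\cite{CGK}.
\end{proof}

\end{document}
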